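# The exact total variation rate for the Gaussian approximation of small jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Qin bounded the total variation error made by replacing the small jumps of a scalar jump equation by Gaussian noise. Their bound is $C_\delta\eta_3^{1-\delta}$, where $\eta_3$ is the third moment of the replaced jumps. We remove the loss $\delta$, both in total variation and for the derivatives of the density. Our theorem holds in every dimension and allows infinite variation and purely atomic jump measures. We also identify the leading term of the error and prove matching lower bounds. For their main example, of index $\rho\in(0,1)$, the error is comparable to $\min\{1,(\varepsilon t^{-1/\rho})^{3-\rho}\}$, uniformly in the cut-off $\varepsilon\le1$ and the time $t\le1$. The proofs use a logarithmic energy estimate in place of Malliavin calculus.

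## 1. Setting and previous results

Let $(E,\mu)$ be a $\sigma$-finite measure space. Let $N$ be a Poisson measure and $W$ an independent Gaussian white noise, both with intensity $ds\,\mu(dz)$. For a measurable set $A\subset E$, consider in $\mathbb R^d$ the equation
$$
X^A_t=x+\int_0^t b(s,X^A_s)\,ds+\int_0^t\!\!\int_{E\setminus A}c(s,z,X^A_{s-})\,\widetilde N(ds,dz)+\int_0^t\!\!\int_A c(s,z,X^A_s)\,W(ds,dz).
$$
The jump process is $X=X^\emptyset$, and $X^A$ is its Asmussen–Rosiński approximation [1]. We write $p^A_t$ for the law (or density) of $X_t^A$, $P^A_{s,t}$ for the transition operators and $L^A_s$ for the generator. The superscript is dropped when $A=\emptyset$.

The coefficients are measurable and satisfy the following condition, for an integer $k\ge1$ and a constant $K\ge2$.

**(R$_k$)** For all $s,z,x$,
$$
\|b(s,\cdot)\|_{C^{k+1}}\le K,\quad \|c(s,z,\cdot)\|_{C^{k+1}}\le\bar c(z)\le K,\quad \int\bar c^2d\mu\le K,\quad |(I+\nabla_xc)^{-1}|\le K .
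$$

Here $\|g\|_{C^n}=\max_{|\alpha|\le n}\sup|\partial^\alpha g|$. Put $\eta_j=\eta_j(A)=\int_A\bar c^{\,j}d\mu$ and $d_{TV}(F,G)=\sup_{|f|\le1}|\mathbb Ef(F)-\mathbb Ef(G)|$.

**The theorem of Bally and Qin.** In [2] one has $d=1$, $E=[1,\infty)$, $A=[1/\varepsilon,\infty)$, $\int\bar c\,d\mu<\infty$ and $b=\int c\,d\mu$. The hypotheses include (R$_{q-1}$), bounds on the mixed derivatives of $c$ up to order $q$ in $z$ and $x$, and one of two sector conditions:

* **(Sa)** $\mu(dz)\ge\varepsilon_*z^{\alpha_1-1}dz$ and $|\partial_zc|^2\ge e^{-z^{\alpha_2}}$, where $\alpha_1>\alpha_2>0$.
* **(Sb)** $\mu(dz)\ge\varepsilon_*z^{-1}dz$ and $|\partial_zc|^2\ge z^{-\alpha}$.

For $0<\delta<1$, [2, Theorem 2.2] gives
$$
d_{TV}(X_t,X^A_t)\le C\eta_3^{1-\delta}\ \text{ if } q\ge\tfrac3\delta+1,\qquad \|p_t-p_t^A\|_{C^l}\le C\eta_3^{1-\delta}\ \text{ if } q\ge\tfrac{3+l}\delta+1 .
$$
Under (Sb), the first bound requires $t>8\alpha(3/\delta-1)/\varepsilon_*$. The second requires $t>8\alpha\max\{(3+l)/\delta-1,\,3l+2\}/\varepsilon_*$. Thus the required smoothness, and under (Sb) the required time, tend to infinity as $\delta\to0$.

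*A correction.* In [2] the sector conditions are printed with $\mu/m_n$ in place of $\mu$ on $[n,n+1)$, where $m_n=\mu([n,n+1))$. Step 3 of the proof of Lemma 4.2 there omits the factor $m_n$ from the intensity. Without a lower bound on $m_n$ the statement fails: Theorem 5(c) below contradicts the case $\rho=0$ of [2, Theorem 2.3]. We therefore use (Sa) and (Sb) as written above. They follow from the printed conditions if $m_n\ge1$, and also, after changing $\varepsilon_*$, if $\inf m_n>0$.

**Other work.** To my knowledge, [2] is the best total variation bound for this approximation with state-dependent coefficients. Qin's multidimensional results for related schemes [3] also lose a power. The rate $\varepsilon^{3-\rho}$ for noise of index $\rho$ is known for smooth test functions (Bossy and Maurer [4]). Knopova [5, Theorem 2.8] treats Hölder test functions for stable-like kernels, assuming derivative bounds for the backward equation. With a constant cut-off, that theorem gives this rate for Hölder exponents above $3-\rho$. Total variation bounds for Lévy processes are in [6, 7, 8].

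## 2. New results

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to complex $L^2(\mathbb R^d)$. Put $\Lambda=(1-\Delta)^{1/2}$ and $\mathcal N(u)=\langle(\log\Lambda)u,u\rangle$. The space $H^a$ has norm $\|u\|_a=\|\Lambda^au\|$ and inner product $\langle\cdot,\cdot\rangle_a$. For a vector field $c$, let $T_cu(x)=u(x+c(x))$. With $c=c(s,z,\cdot)$, set
$$
\mathcal E^A_s(u)=\frac12\int_{E\setminus A}\|T_cu-u\|^2\mu(dz)+\frac12\int_A\|c\cdot\nabla u\|^2\mu(dz).
$$
Our only non-degeneracy assumption is the following.

**(C$_\kappa$)** There is $B\ge 0$ such that $\mathcal E_s^A(u)\ge\kappa\,\mathcal N(u)-B\|u\|^2$ for all $s$, all $A$ and all $u\in H^\infty$.

**Theorem 1.** Assume (R$_k$) with $k>3+d/2$, and (C$_\kappa$). Let $0<\theta\le1$.

(a) If $\kappa t>3\theta+d/2$, then $d_{TV}(X_t,X_t^A)\le C\eta_3^\theta$.

(b) If $\kappa t>3\theta+l+d$ and $k>3\theta+l+d/2$, then both laws have $C^l$ densities, and
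$$|\partial^\alpha(p_t-p_t^A)(y)|\le Ce^{-|y-x|}\,\eta_3^\theta\qquad(|\alpha|\le l).$$

The constant $C$ depends only on $d,k,K,\kappa,B,t,\theta,l$.

The main case is $\theta=1$. The next proposition gives ways to check (C$_\kappa$).

**Proposition 2.** Assume (R$_1$).

(i) If $E\subset\mathbb R^d$ and $c(s,z,x)=z$, then (C$_\kappa$) holds if and only if $\Psi(\xi):=\int(1-\cos\xi\cdot z)\,\mu(dz)\ge\kappa\log|\xi|-O(1)$.

(ii) If $d=1$ and the inequality in (C$_\kappa$) holds for $A=\emptyset$, then (C$_{\kappa'}$) holds for all $\kappa'<\kappa$.

(iii) Let $d=1$ and $E=[1,\infty)$, and let $c$ be $C^2$ in $(z,x)$ with $\partial_z^2c$ and $\partial_z\partial_xc$ bounded. Then (Sa) implies (C$_\kappa$) for all $\kappa$, and (Sb) implies it for all $\kappa<\varepsilon_*/(2\alpha)$.

(iv) In any dimension, (C$_\kappa$) holds for all $\kappa$ under the Kallenberg-type condition (cf. [9])
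$$
\lim_{r\to0}\frac{\Sigma(r)}{r^2\log(1/r)}=\infty,\qquad \Sigma(r):=\inf_{s,\,x,\,|e|=1}\int_{\{\bar c\le r\}}(e\cdot c(s,z,x))^2\mu(dz).
$$

Part (iv) needs no regularity in $z$, no absolute continuity and no finite variation. For example, it applies to $c=\sigma(x)z$ with $\sigma$ uniformly elliptic and $\mu=\sum_{i\le d}\sum_n n^2\delta_{2^{-n}e_i}$, provided (R$_1$) holds with $\bar c=C|z|$.

**Corollary 3.** In the theorem of Bally and Qin one can take $\delta=0$:
$$
d_{TV}(X_t,X_t^A)\le C\eta_3\ \text{ if } q\ge5,\qquad \|p_t-p_t^A\|_{C^l}\le C\eta_3\ \text{ if } q\ge l+5 .
$$
Under (Sa) this holds for every $t>0$. Under (Sb) it holds for $t>7\alpha/\varepsilon_*$ and for $t>2(l+4)\alpha/\varepsilon_*$, respectively.

This follows at once from Theorem 1 and Proposition 2(iii). These conditions on $q$ and $t$ are implied by those of [2] for any single $\delta<1$.

**Theorem 4 (leading term).** Assume (R$_k$), (C$_\kappa$) and $\min(k,\kappa t)>6+d/2$. Let $M^A(s,y)=\int_Ac(s,z,y)^{\otimes3}\mu(dz)$. There is $r_t^A\in L^1$ with
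$$
\int f\,r_t^A=\frac16\int_0^t\mathbb E\big[M^A(s,X_s):\nabla^3P_{s,t}f(X_s)\big]ds\qquad(f\in C_c^\infty),
$$
and $\|p_t-p^A_t-r^A_t\|_{L^1}\le C\eta_4$. In particular, $d_{TV}(X_t,X_t^A)\le C\eta_4$ if $M^A=0$.

**Theorem 5 (optimality).**

(a) *The rate.* Let $d=1$. Assume (R$_4$), $\int\bar c\,d\mu<\infty$, $b=\int c\,d\mu$, and $c\ge\gamma\bar c$ for some $\gamma>0$. For every $t>0$ there are $c_0,h_0>0$ such that $d_{TV}(X_t,X_t^A)\ge c_0\eta_3$ whenever $\sup_A\bar c\le h_0$.

(b) *The hypothesis.* Let $E=(0,1]$, $\mu(E)=\infty$, $c=\bar c=z$, $b$ constant and $A=(0,\varepsilon]$. If $d_{TV}(X_t,X^A_t)=O(\eta_3)$ as $\varepsilon\to0$, then (C$_{3/t}$) holds. Hence this rate holds for all $t>0$ if and only if $\Psi(\xi)/\log|\xi|\to\infty$, which is the Hartman–Wintner condition.

(c) *The time threshold.* For every $d$ and $\kappa>0$ there is an equation satisfying (C$_\kappa$) and all (R$_k$) for which the conclusion of Theorem 1(b) fails when $\kappa t<3\theta+l+d$, and that of Theorem 1(a) fails when $\kappa t<3\theta$.

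Thus the threshold in Theorem 1(b) is sharp up to the endpoint. I do not know the best threshold in Theorem 1(a), which lies between $3\theta$ and $3\theta+d/2$.

**Theorem 6 (the main example of [2]).** Let $dX=\sigma(X_-)\,dZ$, where $Z$ is the driftless subordinator with Lévy measure $z^{-1-\rho}1_{(0,1]}dz$ and $0\le\rho<1$. Assume $\sigma\in C_b^\infty$, $\inf\sigma>0$ and $\inf\sigma'>-1$. Write $X^\varepsilon=X^{(0,\varepsilon]}$.

(a) If $\rho>0$, then, uniformly in $x$ and in $t,\varepsilon\in(0,1]$,
$$d_{TV}(X_t,X_t^\varepsilon)\asymp\min\{1,(\varepsilon t^{-1/\rho})^{3-\rho}\}.$$

(b) If $\rho=0$ and $t>7/2$, then $d_{TV}(X_t,X^\varepsilon_t)\asymp\varepsilon^3$ as $\varepsilon\to0$.

(c) If $\rho>0$ and $t>0$, or if $\rho=0$ and $t>13/2$, then $d_{TV}(X_t,X_t^\varepsilon)=K_{t,x}\,\varepsilon^{3-\rho}+O(\varepsilon^{4-\rho})$ with $K_{t,x}>0$.

**Method and credit.** We show that both evolutions gain almost $\kappa$ derivatives per unit of time. In Duhamel's formula they act for a total time $t$, so together they recover the three derivatives lost by $L-L^A$.

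Using regularity on both sides of Duhamel's formula is an idea of Bally and Talay [10]. Sobolev energy estimates for degenerate jump operators appear in [11, 12, 13]. Here we keep their dissipation term and use it. A Sobolev index that grows in time, paired with logarithmic coercivity, was used for the Boltzmann equation by Morimoto, Ukai, Xu and Yang [14].

## 3. The energy estimate

Fix $\beta\in\mathbb R^d$ with $|\beta|\le d$ and let $e_\beta(y)=e^{\beta\cdot y}$. These weights will convert $L^2$ bounds into $L^1$ bounds. All constants are uniform in $\beta$. Put
$$S_cu=e^{\beta\cdot c}\,T_cu,\qquad D^j_cu=c^{\otimes j}:(\nabla+\beta)^{\otimes j}u .$$
The conjugated generator $G^A_s=e_{-\beta}L_s^Ae_\beta$ is
$$
G_s^A=D_b^1+\int_{E\setminus A}(S_c-I-D_c^1)\,d\mu+\frac12\int_AD_c^2\,d\mu .
$$

Call a vector field $c$ *$h$-admissible* if $\|c\|_{C^{k+1}}\le h\le K$ and $|(I+\nabla c)^{-1}|\le K$. Then $\phi=\mathrm{id}+c$ is a diffeomorphism, by Hadamard's theorem. Every field of sufficiently small norm is admissible.

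Write $(1+|\xi|^2)^k=\sum_{|\alpha|\le k}n_\alpha\xi^{2\alpha}$ and $Ju=(\sqrt{n_\alpha}\,\partial^\alpha u)_{|\alpha|\le k}$. Then $\|Ju\|=\|u\|_k$.

**Lemma 7.** Let $c$ be $h$-admissible. Let $(S,V)$ be either $(S_c,D_c^1)$ or the pair of their $L^2$ adjoints. For $u\in H^\infty$ and $0<\delta<1$ we have $\|Su\|_k\le C\|u\|_k$ and
$$|\mathrm{Re}\langle Vu,u\rangle_k|\le Ch\|u\|_k^2,\tag{1}$$
$$2\,\mathrm{Re}\langle(S-I-V)u,u\rangle_k\le-(1-\delta)\|T_cJu-Ju\|^2+C_\delta h^2\|u\|_k^2.\tag{2}$$

*Proof.* Let $j=(\partial^\alpha c)_{|\alpha|\le k}$ and $j_*=(\partial^\alpha c)_{|\alpha|\le k+1}$. We have $(S_c^*u)\circ\phi=e^{\beta\cdot c}u/|\det\nabla\phi|$. The chain rule therefore gives
$$J(S_cu)=F(j)\,(Ju)\circ\phi,\qquad (JS_c^*u)\circ\phi=F_*(j_*)\,Ju .$$
The matrix functions $F$ and $F_*$ are smooth on the set of jets with $I+\nabla c$ invertible, and they equal $I$ at $0$. Admissible jets lie in a fixed compact subset of that set. So $F(j)$ and $F_*(j_*)$ are $I+O(h)$, and $|\det\nabla\phi|^{\pm1}=1+O(h)$. In both cases this gives $\|Su\|_k\le C\|u\|_k$ and
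$$\big|\,\|Su-u\|_k-\|T_cJu-Ju\|\,\big|\le Ch\|u\|_k.\tag{3}$$

Put $H=F^{\mathsf T}F/|\det\nabla\phi|$ and $H_*=F_*^{\mathsf T}F_*\,|\det\nabla\phi|$, regarded as functions of the jets. Changing variables,
$$\|S_cu\|_k^2=\langle H(j\circ\phi^{-1})Ju,Ju\rangle,\qquad \|S_c^*u\|_k^2=\langle H_*(j_*)Ju,Ju\rangle .$$
Since $j$ is $Ch$-Lipschitz and $|\phi^{-1}-\mathrm{id}|\le h$, we have $|j\circ\phi^{-1}-j|\le Ch^2$. Expanding $H$ and $H_*$ at $0$ gives, in both cases,
$$\|Su\|_k^2-\|u\|_k^2=\langle\ell_cJu,Ju\rangle+O(h^2)\|u\|_k^2,\tag{4}$$
where the matrix field $\ell_c$ is linear in $c$ and $|\ell_c|\le Ch$.

The left side of (4) equals $2\,\mathrm{Re}\langle Su-u,\Lambda^{2k}u\rangle+\|Su-u\|_k^2$. Replace $c$ by $\tau c$, divide by $\tau$ and let $\tau\to0$. The squared norm is $O(\tau^2)$ by (3). Also $\tau^{-1}(S_{\tau c}-I)g\to D_c^1g$ in $L^2$ for $g\in H^\infty$. Hence
$$2\,\mathrm{Re}\langle Vu,u\rangle_k=\langle\ell_cJu,Ju\rangle,$$
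which proves (1). Now (4) reads
$$2\,\mathrm{Re}\langle(S-I-V)u,u\rangle_k=-\|Su-u\|_k^2+O(h^2)\|u\|_k^2 .$$
With (3) and Young's inequality this gives (2). ∎

**Lemma 8.** Let $c$ be $h$-admissible, $|a|\le k$ and $1\le n\le4$. Then
$$\|D_c^nu\|_a+\Big\|S_cu-\sum_{i<n}\tfrac1{i!}D^i_cu\Big\|_a\le Ch^n\|u\|_{a+n}.$$

*Proof.* By Lemma 7, duality and interpolation, $S_c$ is bounded on $H^a$. Likewise, multiplication by a function $g$ has norm at most $C\|g\|_{C^k}$ on $H^a$. This bounds $D_c^nu$. The Taylor remainder equals
$$\int_0^1\frac{(1-\tau)^{n-1}}{(n-1)!}\;c^{\otimes n}:S_{\tau c}(\nabla+\beta)^{\otimes n}u\,d\tau .$$
If $h$ is small, every $\tau c$ is admissible and the bound follows. Otherwise $h$ is bounded below, and we estimate $S_cu$ and each $D_c^iu$ separately. ∎

Put $\Gamma_s=\frac16\int_AD_c^3\,d\mu$ and $R_s=G_s-G_s^A-\Gamma_s$. For $|a|\le k$, Lemma 8 gives $\|G^A_su\|_a\le C\|u\|_{a+2}$ and
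$$\|(G_s-G^A_s)u\|_a+\|\Gamma_su\|_a\le C\eta_3\|u\|_{a+3},\qquad\|R_su\|_a\le C\eta_4\|u\|_{a+4}.\tag{5}$$

**Lemma 9.** Assume (R$_k$) and (C$_\kappa$). If $|a|\le k$, $0<\delta<1$ and $v\in L^2$ has compactly supported Fourier transform, then
$$\mathrm{Re}\langle G^A_s\Lambda^{-a}v,\Lambda^av\rangle\le-(1-\delta)\kappa\,\mathcal N(v)+C_\delta\|v\|^2.\tag{6}$$

*Proof.* First let $a=\pm k$, and put $u=\Lambda^{-k}v$ and $w=Ju$. Use (2) for $(S_c,D^1_c)$ if $a=k$, and for the adjoint pair if $a=-k$. In both cases,
$$\mathrm{Re}\langle(S_c-I-D_c^1)\Lambda^{-a}v,\Lambda^av\rangle\le-\tfrac{1-\delta}2\|T_cw-w\|^2+C_\delta\bar c^2\|v\|^2 .$$
Replacing $c$ by $\tau c$, dividing by $\tau^2$ and letting $\tau\to0$ gives
$$\mathrm{Re}\langle\tfrac12D_c^2\Lambda^{-a}v,\Lambda^av\rangle\le-\tfrac{1-\delta}2\|c\cdot\nabla w\|^2+C_\delta\bar c^2\|v\|^2 .$$
The drift contributes at most $C\|v\|^2$, by (1) applied to a small multiple of $b$. Integrating in $z$, we find that the left side of (6) is at most
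$$-(1-\delta)\sum_\alpha\mathcal E_s^A(w_\alpha)+C_\delta\|v\|^2 .$$
Since $\sum_\alpha|\hat w_\alpha|^2=|\hat v|^2$, condition (C$_\kappa$) gives (6) for $a=\pm k$.

For general $a$, consider $\Phi(\zeta)=\langle G_s^A\Lambda^{-\zeta}v,\Lambda^{\bar\zeta}v\rangle$. This function is entire and bounded on $|\mathrm{Re}\,\zeta|\le k$. Replacing $v$ by $\Lambda^{-iy}v$ leaves the right side of (6) unchanged. So that right side bounds $\mathrm{Re}\,\Phi$ on both boundary lines of the strip. Apply the three-lines theorem to $e^\Phi$. ∎

## 4. Smoothing and Duhamel's formula

Let $U^A_{s,t}=e_{-\beta}P^A_{s,t}e_\beta$. The coefficients and jumps are bounded, so $\sup_{r\le t}|X_r^A-x|$ has all exponential moments, uniformly in $x$ and $A$. In particular $\sup|U^A_{s,t}f|\le C\sup|f|$.

**Proposition 10.** Assume (R$_k$) with $k>2+d/2$, and (C$_\kappa$) with $\kappa\ge0$. Let $0<\delta<1$ and $f\in H^{a_*}$.

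If $a_*>d/2$, $-k\le a\le a'\le k$ and $a'-a\le(1-\delta)\kappa(t-s)$, then
$$\|U_{s,t}^Af\|_{a'}\le e^{C_\delta(t-s)}\|f\|_a.\tag{7}$$
If $a_*>2+d/2$, then, pointwise,
$$U_{s,t}f-U^A_{s,t}f=\int_s^tU^A_{s,r}(G_r-G_r^A)U_{r,t}f\,dr.\tag{8}$$

*Proof.* Suppose first that $2+d/2<a_*\le k$. Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and fix a set $A'\subset E$. The operators $\Pi_nG_r^{A'}$ on $\Pi_nL^2$ are strongly measurable in $r$ and bounded uniformly in $r$. So the equation
$$u_n(s)=\Pi_nf+\int_s^t\Pi_nG_r^{A'}u_n(r)\,dr$$
has a unique solution in $\Pi_nL^2$, and it is Lipschitz in time.

Let $a(r)$ be affine with $a(t)=a$ and $a(s)=a'$, and put $v(r)=\Lambda^{a(r)}u_n(r)$. By (6), for almost every $r$,
$$-\frac12\frac d{dr}\|v\|^2=\frac{a'-a}{t-s}\,\mathcal N(v)+\mathrm{Re}\langle G_r^{A'}\Lambda^{-a(r)}v,\Lambda^{a(r)}v\rangle\le C_\delta\|v\|^2 .$$
Hence $\|u_n(s)\|_{a'}\le e^{C_\delta(t-s)}\|f\|_a$. In particular $u_n(r)$ is bounded in $H^{a_*}$, and so
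$$\sup|(I-\Pi_n)G_r^{A'}u_n(r)|\le Cn^{d/2+2-a_*}\|f\|_{a_*}\longrightarrow0 .$$

Itô's formula for $e_\beta u_n$ along $X^A$ gives
$$U^A_{s,t}\Pi_nf-u_n(s)=\int_s^tU_{s,r}^A\big[(G_r^A-G_r^{A'})u_n(r)+(I-\Pi_n)G^{A'}_ru_n(r)\big]dr .$$
Taking $A'=A$ shows that $u_n(s)\to U^A_{s,t}f$ uniformly, and (7) follows by weak lower semicontinuity.

Now take $A'=\emptyset$. Then $u_n(r)\to U_{r,t}f$ weakly in $H^{a_*}$. So $(G_r^A-G_r)u_n(r)$ converges weakly in $H^{a_*-2}$, hence pointwise and boundedly. Dominated convergence gives (8).

Finally, (7) extends to $a_*>d/2$ by applying it to $\Pi_nf$, which tends to $f$ uniformly. ∎

## 5. Upper bounds

**A counting rule.** Let $n\in\{3,6\}$, $0\le m\le k$, $k>n+d/2$ and $\kappa t>m+d/2$. Choose $a_0\in(d/2,k-n]$ and $\delta>0$ with $m+a_0\le(1-\delta)\kappa t$.

Consider a product of operators $U$ or $U^A$ over consecutive intervals that partition $[0,t]$, interspersed with operators from (5) that lose at most $n$ derivatives in total. Start at index $n-m$. By (7), we may let an interval of length $\tau$ raise the index by $(m+a_0)\tau/t$. Let the interspersed operators lower it by exactly $n$ in total.

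All intermediate indices then lie in $[-m,a_0+n]\subset[-k,k]$, and the final index is $a_0$. So the product maps $H^{n-m}$ to $H^{a_0}\subset C_b$. Its norm is at most $C$ times the product of the factors $\eta_j$ from (5), uniformly in the partition.

**Proof of Theorem 1.** Take $m=3\theta$ for (a), and $m$ slightly larger than $3\theta+l+d/2$ for (b). By (7), (8) and the counting rule with $n=3$, for $f\in C_c^\infty$,
$$|U^A_{0,t}f(x)|\le C\|f\|_{-m},\qquad|(U_{0,t}-U^A_{0,t})f(x)|\le C\eta_3\|f\|_{3-m}.$$
Now $U^A_{0,t}f(x)=\int f(y)e^{\beta\cdot(y-x)}p_t^A(dy)$. By duality, $e^{\beta\cdot(y-x)}p_t^A$ is bounded in $H^m$, for every $A$ including $\emptyset$. Moreover $g_\beta=e^{\beta\cdot(y-x)}(p_t-p_t^A)$ satisfies $\|g_\beta\|_{m-3}\le C\eta_3$. Interpolation gives
$$\|g_\beta\|_{m-3\theta}\le C\eta_3^\theta .$$

Let $\beta$ run over the $2d$ vectors of length $\sqrt d$ on the coordinate axes. Then $\max_\beta e^{\beta\cdot(y-x)}\ge e^{|y-x|}$. In case (a) we get $\|e^{|y-x|}(p_t-p_t^A)\|\le C\eta_3^\theta$, and Cauchy–Schwarz gives the $L^1$ bound. In case (b), use the embedding $H^{m-3\theta}\subset C_b^l$ and the identity $e^{\beta\cdot(y-x)}\partial^\alpha(p_t-p_t^A)=(\partial-\beta)^\alpha g_\beta$. ∎

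**Proof of Theorem 4.** Apply (8) first to $f\in C_c^\infty$ and then to $\Gamma_sU_{s,t}f\in H^{k-3}$. This gives
$$
\begin{aligned}
(U_{0,t}-U^A_{0,t})f={}&\int_0^tU_{0,s}\Gamma_sU_{s,t}f\,ds+\int_0^tU^A_{0,s}R_sU_{s,t}f\,ds\\
&-\int_0^t\!\!\int_0^sU^A_{0,r}(G_r-G^A_r)U_{r,s}\Gamma_sU_{s,t}f\,dr\,ds .
\end{aligned}
$$
Use the counting rule with $n=m=6$. At the point $x$, the three terms are bounded by $C\eta_3\|f\|$, $C\eta_4\|f\|$ and $C\eta_3^2\|f\|$. By Cauchy–Schwarz, $\eta_3^2\le\eta_2\eta_4\le K\eta_4$.

The first term is the pairing of $f$ with the distribution $e^{\beta\cdot(y-x)}r_t^A$. Hence this distribution belongs to $L^2$, and $\|e^{\beta\cdot(y-x)}(p_t-p^A_t-r_t^A)\|\le C\eta_4$. Pass to $L^1$ as before. ∎

For Theorem 6 we also need unbounded jumps. Let $\hat N$ be an independent Poisson measure of total rate at most $K$. Add the term $\iint\hat c(s,z,X^A_{s-})\hat N(ds,dz)$ to the equation, for every $A$. Assume $\|\nabla_x\hat c\|_{C^k}\le K$ and $|(I+\nabla_x\hat c)^{-1}|\le K$, with no bound on $\hat c$ itself. We call this the *enlarged equation*.

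**Proposition 11.** Theorem 1(a) with $\theta=1$ holds for the enlarged equation.

*Proof.* Take $\chi\in C_c^\infty$ whose translates $\chi_j$, $j\in\mathbb Z^d$, sum to $1$. Put $[f]_a=\sup_j\|\chi_jf\|_a$.

Suppose that $e_{-\beta}Qe_\beta:H^a\to H^{a'}$ has norm at most $M$ for all $|\beta|\le1$. Then
$$\|\chi_iQ\chi_jf\|_{a'}\le CMe^{\beta\cdot(i-j)}\|\chi_jf\|_a .$$
Choose $\beta$ so that the exponent is $-|i-j|$, and sum over $j$. This gives $[Qf]_{a'}\le CM[f]_a$. Hence (5) and (7) hold for $L_s-L_s^A$ and $P^A_{s,t}$ in the norms $[\cdot]_a$, up to a constant factor.

For $|a|\le k$, the operator $T_{\hat c}$ is bounded on $H^a$, by the chain rule, duality and interpolation. Since $\mathrm{id}+\hat c$ is bi-Lipschitz, for each $i$ only boundedly many $j$ have $\chi_iT_{\hat c}\chi_j\neq0$. So $T_{\hat c}$ is also bounded for $[\cdot]_a$.

Condition on $\hat N$, and let $\nu$ be its number of atoms before time $t$. The conditional transition operators $Q^A_{s,s'}$ are alternating products of operators $P^A$ and $T_{\hat c}$. Telescoping and (8) give, for $f\in H^k$,
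$$Q_{0,t}f-Q^A_{0,t}f=\int_0^tQ^A_{0,s}(L_s-L_s^A)Q_{s,t}f\,ds.\tag{9}$$
The integrand has at most $2\nu+3$ factors. The counting rule with $n=m=3$ bounds it by $C^{\nu+1}\eta_3[f]_0$, and $[f]_0\le C\sup|f|$. Since $\nu$ is Poisson with mean at most $Kt$, taking expectations finishes the proof. ∎

## 6. Proof of Proposition 2

**(i)** By Plancherel's theorem, $\mathcal E^\emptyset(u)=\int\Psi|\hat u|^2$. Also $\mathcal E^A\ge\mathcal E^\emptyset$, because $y^2/2\ge1-\cos y$.

**(ii)** Let $h=\bar c(z)<1$ and $0\le\tau\le1$. Then $|c(x+\tau c(x))|\ge(1-h)|c(x)|$ and $1+\tau c'\ge1-h$. From $T_cu-u=\int_0^1c\,T_{\tau c}u'\,d\tau$ we get
$$\|T_cu-u\|\le(1-h)^{-3/2}\|cu'\| .$$
Use this for small $h$, and use $\|T_cu-u\|\le C\|u\|$ otherwise. For all $z$ we obtain
$$(1-\delta)\|T_cu-u\|^2\le\|cu'\|^2+C_\delta\bar c^2\|u\|^2 .$$
Hence $\mathcal E_s^A(u)\ge(1-\delta)\mathcal E_s^\emptyset(u)-C_\delta\|u\|^2$.

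**(iii)** By (ii) it suffices to treat $A=\emptyset$. Suppose that on $[n,n+1]$ we have $\mu\ge g_n\,dz$ and $|\partial_zc|^{-2}\le w_n$, where $w_n\ge1$. Let $M_nu=\int_n^{n+1}T_cu\,dz$. Then
$$(M_nu)'=\int_n^{n+1}\frac{1+\partial_xc}{\partial_zc}\,\partial_z(T_cu)\,dz .$$
The fraction and its $z$-derivative are $O(w_n)$. Integrating by parts in $z$, and keeping the boundary terms, gives $\|(M_nu)'\|\le Cw_n\|u\|$.

Let $\Pi$ be the Fourier projection onto $\{|\xi|>\lambda_n\}$. By Jensen's inequality,
$$\int_n^{n+1}\|T_cu-u\|^2dz\ge\|\Pi(M_nu-u)\|^2\ge\|\Pi u\|^2-Cw_n\lambda_n^{-1}\|u\|^2 .$$
If $\sum_ng_nw_n/\lambda_n<\infty$, summing over $n$ yields
$$\mathcal E_s^\emptyset(u)\ge\frac12\int\Big(\sum_{\lambda_n<|\xi|}g_n\Big)|\hat u(\xi)|^2d\xi-C\|u\|^2 .$$

Under (Sa), take $g_n=\frac12\varepsilon_*n^{\alpha_1-1}$, $w_n=e^{(n+1)^{\alpha_2}}$ and $\lambda_n=w_n^2$. The inner sum grows like $(\log|\xi|)^{\alpha_1/\alpha_2}$, which is faster than $\log|\xi|$.

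Under (Sb), take $g_n=\varepsilon_*/(n+1)$, $w_n=(n+1)^\alpha$ and $\lambda_n=(n+1)^{\alpha+\delta}$. The inner sum is $\frac{\varepsilon_*}{\alpha+\delta}\log|\xi|+O(1)$ for large $|\xi|$, and $\delta>0$ is arbitrary.

**(iv)** Let $c$ be $h$-admissible with $k=1$. Write $T=T_c$ and $V=c\cdot\nabla$.

*Step 1: low frequencies.* Let $\hat v$ be supported in $\{|\xi|\le\lambda\}$, where $\lambda\ge1$ and $h\lambda\le r_0$ for a small constant $r_0$. Since $|c(x+\tau c(x))-c(x)|\le Ch^2$ for $0\le\tau\le1$,
$$\Big\|Tv-v-\int_0^1T_{\tau c}Vv\,d\tau\Big\|\le Ch^2\lambda\|v\|.$$
Also $\|T_{\tau c}Vv-Vv\|\le Ch\|\nabla Vv\|$.

On functions with this Fourier support, $\partial_i$ acts as convolution with a kernel $\omega$ satisfying $\int|\omega|\le C\lambda$ and $\int|y||\omega(y)|\,dy\le C$. Commuting the $Ch$-Lipschitz field $c$ with this convolution gives $\|\nabla Vv\|\le C\lambda(\|Vv\|+h\|v\|)$. Thus
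$$\|Tv-v-Vv\|\le Ch\lambda(\|Vv\|+h\|v\|).$$
If $r_0$ is small enough, it follows that
$$\|Vv\|\le2\|Tv-v\|+h\|v\|.\tag{10}$$

*Step 2: commutators.* Let $u,v\in H^\infty$. The chain rule gives $\|\nabla Tu-T\nabla u\|\le Ch\|u\|_1$, and the same bound for $T^*$. Hence
$$|\langle Tu,\Lambda^2v\rangle-\langle T\Lambda^2u,v\rangle|=|\langle\nabla Tu,\nabla v\rangle-\langle\nabla u,\nabla T^*v\rangle|\le Ch\|u\|_1\|v\|_1 .$$
For the resolvent $\mathcal R_r=(\Lambda^2+r)^{-1}$ this yields $|\langle[T,\mathcal R_r]u,v\rangle|\le Ch\|\mathcal R_ru\|_1\|\mathcal R_rv\|_1$. We have
$$2\log\Lambda=\int_0^\infty\big((1+r)^{-1}-\mathcal R_r\big)dr,\qquad\int_0^\infty\|\mathcal R_ru\|_1^2\,dr=\|u\|^2 .$$
Therefore $\|[T,\log\Lambda]\|\le Ch$. Differentiating $\langle T\Lambda^{iy}u,\Lambda^{iy}v\rangle$ in $y$ then gives $\|[T,\Lambda^{iy}]\|\le Ch|y|$.

Take a real $g\in C_c^\infty(-1,0)$ with $\int g^2=1$. Put $g_\tau=g(\log\Lambda-\tau)$ and $u_\tau=g_\tau u$. Then $u_\tau=0$ for $\tau\le0$, and
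$$\int\|u_\tau\|^2d\tau=\|u\|^2,\qquad\int\tau\|u_\tau\|^2d\tau\ge\mathcal N(u).$$
Fourier inversion for $g$ and Plancherel's theorem in $\tau$ give
$$\int\|[T,g_\tau]u\|^2d\tau=\int|\hat g(y)|^2\,\|[T,\Lambda^{iy}]u\|^2dy\le Ch^2\|u\|^2 .$$

*Step 3: conclusion.* Apply (10) to $u_\tau$ with $\lambda=e^\tau$, and use Step 2:
$$\int_{\{he^\tau\le r_0\}}\|Vu_\tau\|^2d\tau\le16\|Tu-u\|^2+Ch^2\|u\|^2 .$$
Apply this to $\vartheta c$, divide by $\vartheta^2$ and let $\vartheta\to0$. We get the same inequality with $\|Vu\|$ in place of $\|Tu-u\|$. Now take $h=\bar c(z)$ and integrate in $z$:
$$32\,\mathcal E_s^A(u)+C\|u\|^2\ge\int_0^\infty\Sigma(r_0e^{-\tau})\,\|\nabla u_\tau\|^2d\tau .$$
Here $\|\nabla u_\tau\|^2\ge(e^{2\tau-2}-1)\|u_\tau\|^2$. By hypothesis, $\Sigma(r_0e^{-\tau})e^{2\tau}/\tau\to\infty$. This proves (C$_\kappa$) for every $\kappa$. ∎

## 7. Proof of Theorem 5

**(a)** We prove the result for the enlarged equation with $\hat c\ge\gamma$, since Theorem 6 needs that case. The stated result is the case $\hat N=0$.

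Let $Z_s$ be the sum of $\bar c(z)$ over the atoms of $N$ with times in $(s,t]$, plus the number of atoms of $\hat N$ in $(s,t]$. It has all exponential moments. Moreover $\pi_0:=\mathbb P(Z_0<1)>0$. Indeed, after removing a set of marks of finite measure the mean of $Z_0$ is below $1/2$, and with positive probability no removed mark occurs.

*The flow.* Let $Y(y)$ be the value at time $t$ of the jump process started from $y$ at time $s$, and put $D=Y(y)-y$. Then $D\ge\gamma Z_s$, and $D\le1$ on $\{Z_0<1\}$. We also have
$$Y'\ge e^{-CZ_s},\qquad|Y^{(i)}|\le e^{CZ_s}\quad(1\le i\le3).\tag{11}$$

To see this, suppose first that there are finitely many jumps. Then $Y$ is a composition of maps $\mathrm{id}+c$ and $\mathrm{id}+\hat c$. These maps are increasing, since they are diffeomorphisms lying above the identity. We have $(1+c')^{-1}\le1+K\bar c$ and $(1+\hat c')^{-1}\le K$. The chain rule and induction on the number of jumps give (11), and also the upper bound for $i=4$. The general case follows by exhausting $E$ with sets of finite measure, using Gronwall's lemma and the Arzelà–Ascoli theorem.

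*The test function.* Choose a real $f\in H^\infty$ with $f(y)=-e^{-\lambda(y-x)}$ for $y\ge x-1$. Put $u_s(y)=\mathbb Ef(Y(y))$. For $y\ge x$,
$$u_s'''(y)=e^{-\lambda(y-x)}\,\mathbb E\Big[e^{-\lambda D}\big(\lambda^3Y'^3-3\lambda^2Y'Y''+\lambda Y'''\big)\Big].$$
On $\{D\le2\}$ we have $Z_s\le2/\gamma$. There, by (11), the inner bracket is at least $c_1\lambda^3$ for large $\lambda$, with $c_1>0$. The event $\{D>2\}$ contributes at most $C\lambda^3e^{-2\lambda}$ in absolute value. So the expectation is at least $\lambda^3(c_1\pi_0e^{-\lambda}-Ce^{-2\lambda})$. Fix $\lambda$ large. Then, for some $c_2>0$,
$$u_s'''(y)\ge c_2e^{-\lambda(y-x)}\qquad(y\ge x,\ s\le t).\tag{12}$$

*The comparison.* Condition (C$_0$) always holds. So (7), together with the boundedness of $T_{\hat c}$ on $H^4$, gives $\|u_s\|_4\le C$. Hence $u_s'''$ is bounded and $\frac12$-Hölder, uniformly in $s$. Average (9) over $\hat N$, using the independence of its atoms before and after time $s$:
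$$\mathbb Ef(X_t)-\mathbb Ef(X^A_t)=\int_0^t\mathbb E\big[(L_s-L_s^A)u_s(X_s^A)\big]ds .$$

Let $h=\sup_A\bar c\le1$. Taylor's formula gives $(L_s-L_s^A)u_s=\frac16M^Au_s'''+O(h^{1/2}\eta_3)$. The function $M^Au_s'''$ is $\frac12$-Hölder with constant $C\eta_3$. Itô's isometry and Gronwall's lemma give $\mathbb E|X_s^A-X_s|^2\le C\eta_2\le Ch$. Therefore
$$\mathbb Ef(X_t)-\mathbb Ef(X^A_t)=\frac16\int_0^t\mathbb E\big[M^A(s,X_s)u_s'''(X_s)\big]ds+O(h^{1/4}\eta_3).$$
We have $M^A\ge\gamma^3\eta_3$ and $X_s\ge x$, and $X_s\le x+1$ on $\{Z_0<1\}$. By (12), the main term is at least $\frac16t\gamma^3c_2e^{-\lambda}\pi_0\,\eta_3$. This proves (a) for small $h$. The constants depend only on $K$, $t$, $\gamma$, $\int\bar c\,d\mu$ and a lower bound for $\pi_0$.

**(b)** For fixed $\xi$, the Lévy–Khintchine formula gives
$$\mathbb Ee^{i\xi X_t^A}=\mathbb Ee^{i\xi X_t}\,\exp\big(it\xi^3\eta_3/6+O(\varepsilon\eta_3)\big).$$
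The two characteristic functions differ by at most $C\eta_3$, with $C$ independent of $\xi$. Divide by $\eta_3>0$ and let $\varepsilon\to0$. We get $\frac t6|\xi|^3e^{-t\Psi(\xi)}\le C$, which is (C$_{3/t}$) by Proposition 2(i). The equivalence follows from this and Theorem 1(a).

**(c)** Let $\mu$ be the image, under $(r,\omega)\mapsto r\omega$, of $\kappa\,dr/r$ on $(0,1]$ times the uniform probability on $\{|\omega|=1,\ \omega_1>0\}$. Let $X_t$ be the sum of the jumps up to time $t$, and let $A=\{|z|\le\varepsilon\}$. Then $\eta_3=\kappa\varepsilon^3/3$. We have $\int_0^1(1-\cos ry)\,dr/r\ge\log|y|-C$, and $\log|\omega_1|$ is integrable on the sphere. So Proposition 2(i) gives (C$_\kappa$).

The law of $X_t$ is carried by $\{y_1\ge0\}$. On the other hand, $X_t^A=\varepsilon\Xi+\Theta$ with independent summands. Here $\Xi$ is a fixed Gaussian vector whose covariance is a positive multiple of $I$. The vector $\Theta$ satisfies $\Theta_1\ge0$ and $\mathbb P(\Theta=0)=\varepsilon^{\kappa t}$. Thus
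$$d_{TV}(X_t,X_t^A)\ge\varepsilon^{\kappa t}\,\mathbb P(\Xi_1<0).$$
The density $g$ of $\Xi$ satisfies $\partial_1^lg>0$ on some half-space $\{y_1\le-R\}$ with $R>0$. With $y_*=(-R,0,\dots,0)$ we get
$$\partial_1^lp_t^A(\varepsilon y_*)\ge\varepsilon^{\kappa t-d-l}\,\partial_1^lg(y_*),$$
while $p_t$ vanishes near $\varepsilon y_*$. Comparing these lower bounds with $\varepsilon^{3\theta}$ proves both claims. ∎

## 8. Proof of Theorem 6

Here $c=\sigma(x)z$, and (R$_k$) holds for every $k$ with $\bar c=\|\sigma\|_{C^{k+1}}z$. Let $\sigma_0=\inf\sigma$. Substituting $y=\sigma(x)z$ gives
$$\mathcal E^\emptyset(u)\ge\sigma_0^\rho\int|\hat u(\xi)|^2\int_0^{\sigma_0}(1-\cos\xi y)\,y^{-1-\rho}\,dy\,d\xi .$$
By Proposition 2(ii), (C$_\kappa$) holds for all $\kappa$ if $\rho>0$, and for all $\kappa<1$ if $\rho=0$.

Part (b) now follows from Theorems 1(a) and 5(a).

For (c), note that $M^A=\sigma^3\varepsilon^{3-\rho}/(3-\rho)$. So $r_t^A=\varepsilon^{3-\rho}r_t$ with $r_t$ independent of $\varepsilon$. Theorem 4 gives the expansion with $K_{t,x}=\|r_t\|_{L^1}$, and Theorem 5(a) gives $K_{t,x}>0$.

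For (a), put $r=t^{1/\rho}\le1$. The process $(X_{ts}/r)_{s\le1}$ has jump coefficient $\sigma(ry)z$ and jump measure $z^{-1-\rho}dz$ on $(0,1/r]$. If $\varepsilon\le r$, then $(X^\varepsilon_{ts}/r)_{s\le1}$ is its approximation at level $\varepsilon/r$.

Treat the marks $z>1$ as the extra jumps of an enlarged equation. Their total rate is at most $1/\rho$, and the bounds required of $\hat c$ hold because $rz\le1$. All hypotheses of Proposition 11 and of the proof of Theorem 5(a) then hold at time $1$, uniformly in $r$. So there is $h_1\in(0,1]$ such that
$$d_{TV}(X_t,X_t^\varepsilon)\asymp(\varepsilon/r)^{3-\rho}\qquad\text{for }\varepsilon/r\le h_1 .$$

It remains to bound $d_{TV}$ below by a constant when $\varepsilon/r>h_1$. In that case $\tau:=t\varepsilon^{-\rho}\le h_1^{-\rho}$. With probability at least $e^{-\tau/\rho}$, no mark exceeds $\varepsilon$ before time $t$. Conditionally on this event, $\zeta_s=(X^\varepsilon_{ts}-x)/(\varepsilon\sqrt\tau)$ solves
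$$d\zeta_s=\frac{\sigma(x+\varepsilon\sqrt\tau\,\zeta_s)}{\sqrt{2-\rho}}\,(dw_s+\vartheta\,ds),\qquad\vartheta=\frac{\sqrt{\tau(2-\rho)}}{1-\rho},$$
where $w$ is a Brownian motion and $\vartheta$ is bounded.

Let $\mathbb Q$ be the Girsanov measure that removes the drift. Under $\mathbb Q$, the variable $\zeta_1$ is centred, with variance bounded below and fourth moment bounded above. By Hölder's inequality, $\mathbb Q(\zeta_1<0)$ is bounded below. By Cauchy–Schwarz, $\mathbb P(\zeta_1<0)\ge e^{-\vartheta^2}\mathbb Q(\zeta_1<0)^2$. Hence $\mathbb P(X_t^\varepsilon<x)$ is bounded below, while $\mathbb P(X_t<x)=0$. ∎
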